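\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}

\begin{document}
\title{A counting proof of the testing lower bound\\
for matrix completion with unknown variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carpentier, Klopp, L\"offler and Nickl gave a lower bound for testing the rank
of a matrix in the Bernoulli model with unknown error variance, and deduced
that honest confidence sets cannot adapt to the rank. We give a short and
elementary proof of this bound. The $\chi^2$-distance is written as a sum over
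even subgraphs of a complete bipartite graph, and this sum is controlled by one
union bound and a count of cycles. The resulting inequality is non-asymptotic.
It holds for rectangular matrices and for all ranks $k$, without the original
restriction $k\le m^{1/3}$.
\end{abstract}

\section{Introduction}
In the \emph{Bernoulli model} of matrix completion, the data on an unknown
matrix $M\in\mathbb R^{m_1\times m_2}$ are the pairs $(Y_{ij},B_{ij})$ with
\begin{equation}\label{model}
Y_{ij}=B_{ij}(M_{ij}+\epsilon_{ij}),\qquad 1\le i\le m_1,\quad 1\le j\le m_2 .
\end{equation}
The $B_{ij}$ are i.i.d.\ Bernoulli variables with parameter
$p=n/(m_1m_2)\in(0,1]$, independent of the errors $\epsilon_{ij}$.

Whether a confidence set for $M$ can be both honest and adaptive to the rank
depends on what is known about the errors. For known variance such sets were
shown to exist by Carpentier, Klopp, L\"offler and Nickl \cite{CKLN}, and a
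further construction is given in \cite{CKL}. For unknown variance they do not
exist in general. This follows from the main theorem of \cite{CKLN} (Theorem
5.2 there): for $m\times m$ matrices, no test separates rank $k_0=o(k)$ from
rank $k$ when the squared distance per entry is $o(\sqrt k\,m/n)$.

The argument in \cite{CKLN}, which is the only one we know of, bounds the second
moment of a likelihood ratio. It conditions on the overlaps of two random
partitions, and then uses a fourth order Taylor expansion, exponential moments
of a Rademacher chaos, a tail bound for the overlaps and a bound for the
smallest singular value of a random matrix. Overlaps of partitions also underlie
the second moment bounds of Banks et al.\ \cite{Banks} for Gaussian mixtures
with a fixed number of clusters.

Our contribution is a proof that needs none of these estimates. We keep the
prior and the error distribution of \cite{CKLN}, and expand the likelihood ratio
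in monomials. The $\chi^2$-distance becomes a sum over graphs that are even
inside each of the $k$ classes of a random partition of the columns. \emph{There
are $\binom kb$ ways to choose the $b$ classes that such a graph meets, but the
probability that it is also even for a second, independent partition cancels
this factor}, at the cost of a constant per edge. What remains is a geometric
series.

The general tools are well known. Orthogonal expansions of likelihood ratios are
the basis of the low-degree method \cite{KWB}. They are used to bound a full
$\chi^2$-distance in, for example, \cite{KSY}, and related graph counts appear in
the low-degree bounds for clustering of \cite{EGV}. Sums over even subgraphs, and
their comparison with products over cycles, are familiar from high temperature
expansions for spin systems; see e.g.\ \cite{ALR}. The step particular to the
present problem is the cancellation just described, Lemma \ref{lem:key}.

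After fixing notation in Subsection \ref{sec:not}, we state the results in
Section \ref{sec:results} and compare the two arguments in Section
\ref{sec:concl}. The proofs, in Sections \ref{sec:proofs} and \ref{sec:aux}, use
no result from the papers cited.

\subsection{Notation \& assumptions}\label{sec:not}
We work with the error model of \cite{CKLN}.
\begin{Assumption}\label{noise}
The $\epsilon_{ij}$ are independent, with $\E\epsilon_{ij}=0$,
$\E\epsilon_{ij}^2=\sigma^2$ and $|\epsilon_{ij}|\le U$ almost surely.
\end{Assumption}
\noindent
The errors need not be identically distributed, and their laws are unknown. We
write $\PP_{M,\sigma}$ and $\E_{M,\sigma}$ for the law of the data and its
expectation. As in the lower bound of \cite{CKLN}, a supremum or infimum over
parameters also runs over the error laws allowed by Assumption \ref{noise}.

Put $m=\min(m_1,m_2)$ and $[l]=\{1,\dots,l\}$. The Frobenius norm is
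$\|\cdot\|_F$, the distance from $M$ to a set $\A$ is $\|M-\A\|_F$, and the
diameter of a set $C$ is $|C|_F$. For $a>0$ let
\[
\A(a,k)=\Big\{A\in\mathbb R^{m_1\times m_2}:\ \max_{i,j}|A_{ij}|\le a,\
\operatorname{rank}(A)\le k\Big\}.
\]
For $\Sigma\subset(0,U]$, the model $\A(a,k)\otimes\Sigma$ consists of the pairs
$(M,\sigma)$ with $M\in\A(a,k)$ and $\sigma\in\Sigma$.

A set $G\subset[m_1]\times[m_2]$ is viewed as a bipartite graph between rows and
columns, with $|G|$ edges. It is \emph{even} if all its degrees are even. For a
matrix $A$ we write $A^G=\prod_{(i,j)\in G}A_{ij}$.

\section{The Bernoulli model with unknown error variance}\label{sec:results}
\subsection{A non-asymptotic lower bound for testing}
For $0\le k_0<k\le m$ and $0<\rho<1/2$ consider the hypotheses
\begin{equation}\label{test}
\begin{aligned}
H_0&:\ M\in\A(a,k_0),\quad \sigma^2=1,\\
H_1&:\ M\in\A(a,k),\quad \|M-\A(a,k_0)\|_F^2\ge m_1m_2\rho^2,\quad
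\sigma^2=1-4\rho^2 .
\end{aligned}
\end{equation}
The risk of a test $\Psi$ is
$\mathcal R(\Psi)=\sup_{H_0}\E_{M,\sigma}\Psi+\sup_{H_1}\E_{M,\sigma}(1-\Psi)$.

\begin{Theorem}\label{thm:main}
Let Assumption \ref{noise} hold with $U\ge2$, and let $2\rho\le a$. Then every
test $\Psi$ for \eqref{test} satisfies
\begin{equation}\label{bound}
\mathcal R(\Psi)\ \ge\ 1-576\,\frac{n^2\rho^4}{k\,m_1m_2}-15\,\frac{k_0}{k}.
\end{equation}
\end{Theorem}

\subsection{Consequences for testing rates and confidence sets}
In this subsection $m_1=m_2=m$ and $U\ge2$. Limits are taken as
$\min(n,m)\to\infty$, and $k_0,k,\rho$ may depend on $n,m$. We assume
\begin{equation}\label{regime}
0\le k_0<k\le m,\qquad k_0=o(k),\qquad
\tau_n:=k^{1/4}\sqrt{m/n}<\min(1,a)/2 .
\end{equation}
When the variance ranges over a set $\Sigma$, we require that eventually
\begin{equation}\label{Sigma}
\big[\sqrt{1-4\tau_n^2},\,1\big]\subset\Sigma .
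\end{equation}
The following is Theorem 5.2 of \cite{CKLN}, without its conditions $k\to\infty$
and $k\le m^{1/3}$.

\begin{Corollary}\label{cor:test}
Assume \eqref{regime} and $\rho^2=o(\sqrt k\,m/n)$. Then
$\liminf\,\inf_\Psi\mathcal R(\Psi)\ge1$. Under \eqref{Sigma}, the same holds
when $\sigma$ ranges over $\Sigma$ in both hypotheses of \eqref{test}.
\end{Corollary}

In \cite{CKLN} the condition on $\Sigma$ is that it contain all $\sigma\in(0,1]$
with $\sigma^2\ge1-4\tau$, where $\tau=\limsup\tau_n$. For $\tau>0$ this implies
\eqref{Sigma}, since eventually $\tau_n^2\le\tau_n/2\le\tau$. For $\tau=0$ that
condition cannot be read literally: it would allow $\Sigma=\{1\}$, the case of
known variance, where Theorem 5.1 of \cite{CKLN} gives a faster testing rate if
$k_0=o(\sqrt k)$. For $\tau=0$, any fixed interval $[\sigma_0,1]$ with
$\sigma_0<1$ satisfies \eqref{Sigma}.

A confidence set $C_n$ is \emph{honest} at level $\alpha$ for
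$\A(a,k)\otimes\Sigma$ if $\liminf\,\inf\PP_{M,\sigma}(M\in C_n)\ge1-\alpha$,
the infimum being over that model. \emph{Adaptation} to $\A(a,k_0)\otimes\Sigma$
at level $\alpha'$ requires, for some constant $C$, that
$|C_n|_F^2\le Cm^3k_0/n$ with probability at least $1-\alpha'$, uniformly over
this sub-model.

\begin{Corollary}\label{cor:cs}
Assume \eqref{regime} and \eqref{Sigma}. Let $C_n$ be honest at level
$\alpha<1/2$ for $\A(a,k)\otimes\Sigma$. Then, for some $c(\alpha)>0$ and all
large $n,m$,
\[
\sup_{(M,\sigma)\in\A(a,k_0)\otimes\Sigma}\E_{M,\sigma}|C_n|_F^2
\ \ge\ c(\alpha)\,\frac{m^3\sqrt k}{n}.
\]
If $k_0=o(\sqrt k)$ and $2\alpha+\alpha'<1$, then $C_n$ does not adapt to
$\A(a,k_0)\otimes\Sigma$ at level $\alpha'$.
\end{Corollary}

\section{Conclusions}\label{sec:concl}
The lower bound of \cite{CKLN} follows from a direct count, which also covers all
ranks up to $m$. For rectangular matrices \eqref{bound} gives the rate
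$\rho^2\asymp\sqrt{km_1m_2}/n$ indicated in \cite{CKLN}. We have not optimised
the constants, and we do not address matching upper bounds.

The count also avoids a difficulty in Step III of the arXiv version of the
original proof. There, given two labellings $K,K'$ of the columns, the second
moment is written as a product over the cells $\{j:K_j=r,\ K'_j=r'\}$. In the
language of Section \ref{sec:proofs}, this product counts the graphs that are
even in every cell, whereas the second moment counts all graphs that are both
$K$-even and $K'$-even. The second family can be larger: join two rows to four
columns with label pairs $(1,1),(1,2),(2,1),(2,2)$. The proof below accounts for
all these graphs.

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Put
\[
x=4p\rho^2,\qquad
\theta=\frac{2m_1m_2}{k}\,(3x)^2=288\,\frac{n^2\rho^4}{k\,m_1m_2}.
\]
We may assume $\theta\le1/2$, since otherwise the right side of \eqref{bound} is
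negative.

\medskip\noindent
\textbf{Step I: Reduction to two distributions.}
We use the construction of \cite{CKLN}. Fix a labelling of the columns by $[k]$
in which every class has at most $\lceil m_2/k\rceil\le2m_2/k$ elements. Permute
it uniformly at random to obtain $K=(K_j)_{j\le m_2}$. Let
$R\in\{\pm1\}^{m_1\times k}$ and $V\in\{\pm1\}^{m_2}$ have i.i.d.\ uniform
entries, with $K,R,V$ independent. Set
\[
S_{ij}=R_{i,K_j}V_j,\qquad M=2\rho S .
\]
Each column of $S$ is, up to sign, a column of $R$. Hence $M\in\A(a,k)$.

Given $M$, choose independent errors such that $M_{ij}+\epsilon_{ij}=\pm1$ with
probabilities $(1\pm M_{ij})/2$. They are centred, bounded by $2$, and have
variance $1-M_{ij}^2=1-4\rho^2$. Let $\nu_1$ be the law of $Y$, averaged over
$M$. Let $\nu_0$ be the law of $Y$ when the same recipe is applied to $M=0$; it
belongs to $H_0$. In both cases $B_{ij}=Y_{ij}^2$, so $Y$ carries all the data.

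By Lemma \ref{lem:sep} below, $M$ violates the separation condition in $H_1$ with
probability at most $15k_0/k$. With $L=d\nu_1/d\nu_0$ and
$\chi^2=\E_{\nu_0}(L-1)^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{reduction}
\mathcal R(\Psi)\ \ge\ \E_{\nu_0}\Psi+\E_{\nu_1}(1-\Psi)-\frac{15k_0}{k}
\ \ge\ 1-\sqrt{\chi^2}-\frac{15k_0}{k}.
\end{equation}
It therefore suffices to show that $\chi^2\le4\theta^2$.

\medskip\noindent
\textbf{Step II: Expansion over even graphs.}
Comparing the probabilities of the three values $Y_{ij}\in\{0,\pm1\}$, we find
\[
L=\E_M\prod_{i,j}(1+M_{ij}Y_{ij})=\sum_G(2\rho)^{|G|}\,q(G)\,Y^G,
\qquad q(G):=\E S^G .
\]
Under $\nu_0$ the $Y_{ij}$ are independent and centred with variance $p$. So the
monomials $Y^G$ are orthogonal, with $\E_{\nu_0}(Y^G)^2=p^{|G|}$.

Given $K$, let $G_r$ consist of the edges of $G$ whose column has label $r$. Call
$G$ \emph{$K$-even} if $G_1,\dots,G_k$ are all even. In $S^G$, the exponent of
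$V_j$ is the degree of column $j$, and the exponent of $R_{ir}$ is the degree of
row $i$ in $G_r$. Averaging over $R$ and $V$ thus gives
$q(G)=\PP(G\text{ is $K$-even})$. Using this for one of the two factors $q(G)$,
we obtain
\begin{equation}\label{chi}
\chi^2=\sum_{G\ne\emptyset}x^{|G|}q(G)^2
=\E_K\sum_{\substack{G\ne\emptyset\\ G\text{ is $K$-even}}}x^{|G|}q(G).
\end{equation}

\noindent
\textbf{Step III: Summing over the classes.}
Fix a value of $K$; the numbers $q(G)$ do not depend on it. We use two lemmas,
proved below.

\begin{Lemma}\label{lem:key}
If $G$ is $K$-even and exactly $b\ge1$ of the graphs $G_r$ are non-empty, then
\[
q(G)\le 3^{|G|}\binom kb^{-1}.
\]
\end{Lemma}

\begin{Lemma}\label{lem:cycles}
Let $w_r=\sum_H(3x)^{|H|}$, where $H$ runs over the non-empty even subsets of
$[m_1]\times\{j:K_j=r\}$. Then $w_r\le\theta^2$.
\end{Lemma}

A $K$-even graph is specified by the set $T\subset[k]$ of classes that it meets,
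together with one non-empty even graph in each of these classes. Hence the inner
sum in \eqref{chi} is at most
\[
\sum_{b=1}^k\binom kb^{-1}\sum_{|T|=b}\ \prod_{r\in T}w_r
\ \le\ \sum_{b\ge1}\theta^{2b}\ \le\ \frac43\,\theta^2 .
\]
So $\chi^2\le4\theta^2$, and \eqref{reduction} yields \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $c$ be the number of columns that $G$ touches. Each has degree at least $2$,
so $c\le|G|/2$. A non-empty even graph touches at least two columns. Therefore
\emph{every} labelling for which $G$ is even uses at most
\[
s=\min(\lfloor c/2\rfloor,k)
\]
labels on these $c$ columns. In particular $b\le s$, and so $b+s\le c$.

A given set of $s$ labels is carried by at most a fraction $2s/k$ of all columns.
In a random labelling the $c$ columns draw their labels without replacement, so
all these labels lie in the given set with probability at most $(2s/k)^c$. By a
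union bound, $q(G)\le\binom ks(2s/k)^c$. Since $s\le k$ and $b+s\le c$,
\[
\binom kb\,q(G)\ \le\ 2^c\,\frac{k^b}{b!}\,\frac{k^s}{s!}\Big(\frac sk\Big)^{b+s}
=2^c\,\frac{s^b}{b!}\,\frac{s^s}{s!}\ \le\ 2^ce^{2s}\ \le\ (2e)^c\ \le\ 3^{|G|}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cycles}]
Every even graph is an edge-disjoint union of cycles: a non-empty one contains a
cycle, and removing that cycle leaves an even graph. The cycles between $[m_1]$
and class $r$ have lengths $2l$ with $l\ge2$. There are at most
$(2m_1m_2/k)^l/(2l)$ of length $2l$, since each can be listed in $2l$ ways as a
sequence $(i_1,j_1,\dots,i_l,j_l)$ of rows and columns. Taking the product over
all these cycles $\gamma$ and using $\theta\le1/2$, we get
\[
1+w_r\le\prod_\gamma\big(1+(3x)^{|\gamma|}\big)
\le\exp\Big(\sum_{l\ge2}\frac{\theta^l}{2l}\Big)
\le e^{\theta^2/2}\le1+\theta^2 .\qedhere
\]
\end{proof}

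\subsection{Proof of Corollaries \ref{cor:test} and \ref{cor:cs}}
\begin{proof}
Write $\rho^2=\delta\tau_n^2$. If $0<\delta\le1$, then $2\rho<\min(1,a)$ by
\eqref{regime}, and Theorem \ref{thm:main} gives
\begin{equation}\label{delta}
\inf_\Psi\mathcal R(\Psi)\ge1-576\,\delta^2-o(1).
\end{equation}
Under \eqref{Sigma}, both $1$ and $\sqrt{1-4\rho^2}$ eventually lie in $\Sigma$.
Corollary \ref{cor:test} is the case $\delta\to0$, since enlarging the hypotheses
can only increase the risk.

For Corollary \ref{cor:cs} fix $\delta\in(0,1]$. Let $\Psi=1$ exactly when $C_n$
contains a matrix at distance at least $m\rho$ from $\A(a,k_0)$. Under $H_1$, the
event $\Psi=0$ implies $M\notin C_n$. Under $H_0$, the event $\Psi=1$ implies
$M\notin C_n$ or $|C_n|_F\ge m\rho$. Honesty and \eqref{delta} therefore give
\[
\sup_{M\in\A(a,k_0)}\PP_{M,1}\Big(|C_n|_F^2\ge\delta\,\frac{m^3\sqrt k}{n}\Big)
\ \ge\ 1-2\alpha-576\,\delta^2-o(1).
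\]
The first claim follows by choosing $576\delta^2<1-2\alpha$ and applying Markov's
inequality. The second follows by choosing $576\delta^2<1-2\alpha-\alpha'$.
\end{proof}

\section{Auxiliary result}\label{sec:aux}
\begin{Lemma}\label{lem:sep}
The matrix $M=2\rho S$ of Step I satisfies
$\PP\big(\|M-\A(a,k_0)\|_F^2<m_1m_2\rho^2\big)\le15k_0/k$.
\end{Lemma}
\begin{proof}
Let $A$ have rank at most $k_0$, and let $P$ be the orthogonal projection onto
its column space. Each column of $R$ occurs in $S$, up to sign, at most $2m_2/k$
times. By the Cauchy--Schwarz inequality,
\[
\|PS\|_F^2\le\frac{2m_2}{k}\operatorname{tr}(PRR^T)
\le\frac{2m_2}{k}\sqrt{k_0}\,\|RR^T\|_F=:X .
\]
Hence $\|M-A\|_F^2\ge\|(I-P)M\|_F^2\ge4\rho^2(m_1m_2-X)$, where $X$ does not
depend on $A$. The event in the lemma thus forces $X>\frac34m_1m_2$. Since
$k\le m_1$,
\[
\E\|RR^T\|_F^2=m_1k^2+m_1(m_1-1)k\le2km_1^2,
\qquad\text{so}\qquad \E X^2\le8(m_1m_2)^2\,\frac{k_0}{k}.
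\]
Markov's inequality bounds the probability by $\frac{128}{9}k_0/k\le15k_0/k$.
\end{proof}

\end{document}
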